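# Sharp landscape bounds on quantum graphs and the Harrell–Maltsev heat kernel conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrell and Maltsev conjectured that the heat-weighted sum of the squared sup norms of the eigenfunctions on an edge of a metric graph is largest when the edge is decoupled by Neumann conditions. We prove this in a stronger form, with an exact formula for the deficit, and extend it to non-compact graphs. For Schrödinger operators with $V\ge0$ we find the optimal uniform bound on the spectral function. At high energy it is $4\sqrt E/\pi$ on graphs with a leaf and $2\sqrt E/\pi$ on graphs without one. We deduce a global landscape function of Agmon type whose prefactor is optimal within a factor of 4.

## 1. Introduction

Let $\Gamma$ be a connected metric graph with finite degrees and with edge lengths bounded below by a positive constant. Loops, multiple edges and half-lines are allowed. The total length is $|\Gamma|\in(0,\infty]$.

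For $0\le V\in L^1_{\rm loc}(\Gamma)$, let $H=-d^2/dx^2+V$ be the operator with Kirchhoff conditions. It is defined by the form $\int (u'^2+Vu^2)$ on $\{u\in H^1(\Gamma):\int Vu^2<\infty\}$. When $V=0$ we write $H_0$, and $p_t(x,y)$ is the kernel of $e^{-tH_0}$. Functions are real unless stated otherwise.

For compact $\Gamma$, let $(\phi_n)_{n\ge0}$ be any orthonormal eigenbasis of $H_0$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. For an edge $\mathbf e$ and $L>0$ put
$$
\hat p_\Gamma(t,\mathbf e)=\sum_{n\ge0}e^{-\lambda_nt}\|\phi_n\|_{L^\infty(\mathbf e)}^2,
\qquad
\theta_L(t)=\frac1L\sum_{n\in\mathbb Z}e^{-\pi^2n^2t/L^2}.
$$
Thus $\theta_L$ is the value of $\hat p$ for a Neumann interval of length $L$.

### Previous results

Building on Davies [D], Harrell and Maltsev [HM, Theorem 2.1] obtained
$$
\sum_{\mathbf e}\hat p_\Gamma(t,\mathbf e)\le\frac32\sum_{\mathbf e}\theta_{|\mathbf e|}(t). \tag{1}
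$$
For orthonormal eigenfunctions $H\psi_j=E_j\psi_j$ and $x\in\mathbf e$, their uniform landscape bound is
$$
\sum_{E_j\le E}\psi_j(x)^2\le C^2\Big(\sqrt{\frac{2eE}{\pi}}+\frac{\sqrt e}{|\mathbf e|}\Big). \tag{2}
$$
Their estimate of $C^2$ is proportional to the number of edges.

In [HM, Remark 2.1] they **conjectured** that
$$
\hat p_\Gamma(t,\mathbf e)<\theta_{|\mathbf e|}(t)
$$
for every finite graph more complicated than a single edge, and that a similar domination holds when there are infinite edges. They verified it for the regular tetrahedron. In the tunnelling region they gave an Agmon-type bound [HM, Theorem 3.1], following [HM0]. We discuss that bound in Section 4.

Later, Borthwick, Harrell and Jones [BHJ] expressed the heat-weighted sum of squared amplitudes on an edge as a signed sum over closed paths. They also proved a Weyl law for these amplitudes. Other uniform bounds on eigenfunctions appear in [ABS], with constants depending on the operator. Landscape bounds of torsion type (see [M]) contain $\|\psi\|_\infty$ as a factor. To my knowledge the conjecture has remained open, and the optimal form of (2) was not known.

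### New results

Define the amplitude $a_n\ge0$ of $\phi_n$ on $\mathbf e$ by
$$
a_0^2=\frac1{|\Gamma|},\qquad a_n^2=\phi_n(x)^2+\frac{\phi_n'(x)^2}{\lambda_n}\quad(n\ge1).
$$
This is independent of $x\in\mathbf e$, and $a_n\ge\|\phi_n\|_{L^\infty(\mathbf e)}$. Set $A(t)=\sum_n e^{-\lambda_nt}a_n^2$.

**Theorem 1.** *Let $\mathbf e$ be an edge of length $L<\infty$, and let $t>0$.*

*(a) If $\Gamma$ is compact, then*
$$
\hat p_\Gamma(t,\mathbf e)\le A(t)\le\theta_L(t).
$$
*The second inequality is strict unless $\Gamma$ is an interval consisting of $\mathbf e$ alone.*

*(b) For every $\Gamma$, compact or not, and every interior point $x$ of $\mathbf e$,*
$$
p_t(x,x)+\int_t^\infty\partial_x\partial_yp_s(x,y)\big|_{y=x}\,ds\le\theta_L(t).
$$
*The left side equals $A(t)$ if $\Gamma$ is compact. It always dominates $\sum_j e^{-\lambda_jt}\|\phi_j\|^2_{L^\infty(\mathbf e)}$ for any orthonormal family of eigenfunctions of $H_0$.*

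*(c) If $\Gamma$ is compact, then $\sum_{\lambda_n\le E}a_n^2\le \frac2\pi\sqrt E+\frac2L$ for all $E>0$.*

Parts (a) and (b) settle both halves of the conjecture. In particular, (1) holds edge by edge, with the optimal constant 1 in place of $3/2$. Formula (11) gives the deficit exactly. The coefficient $2/\pi$ in (c) is optimal on every compact graph, by the Weyl law of [BHJ].

Even with $C=1$, the bound (2) is not optimal. Fix $E=k^2$ with $k>0$. We call $N=1$ *admissible* for every graph. We call $N=2$ *admissible* if removing an interior point of an edge never splits $\Gamma$ into two components one of which has length less than $\pi/k$. This holds, for example, on every graph without bridges. For admissible $N$ put
$$
\ell=\min\Big(|\Gamma|,\frac{N\pi}{2k}\Big),\qquad
B=\Big(\int_0^\ell\cos^2\frac{ks}{N}\,ds\Big)^{-1}.
$$
Thus $B=4\sqrt E/(N\pi)$ if $|\Gamma|\ge N\pi/(2k)$, and $B<2/|\Gamma|$ otherwise.

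**Theorem 2.** *Every $u$ in the range of the spectral projection $\mathbf 1_{[0,E]}(H)$ satisfies $\|u\|_\infty^2\le B\|u\|_2^2$. In particular,*
$$
\sum_{E_j\le E}\psi_j(x)^2\le B\qquad(x\in\Gamma). \tag{3}
$$
*The constant is optimal for each $E$, each finite total length, and each $N\in\{1,2\}$. Moreover, on every fixed compact graph with shortest edge length $L_{\min}$, and for every $E\ge\pi^2/L_{\min}^2$,*
$$
\sup_{V\ge0}\ \sup_{x\in\Gamma}\sum_{E_j\le E}\psi_j(x)^2=
\begin{cases}4\sqrt E/\pi&\text{if $\Gamma$ has a vertex of degree one,}\\ 2\sqrt E/\pi&\text{otherwise.}\end{cases} \tag{4}
$$

Subtracting a constant from $V$ replaces $E$ by $E-\inf V$ in (3). For a single eigenfunction, the bound is the graph analogue of Chiti's inequality [C]. The new point is that the whole spectral subspace obeys the same bound as a single eigenfunction.

Finally, let $\Omega\subsetneq\Gamma$ be a nonempty open set on which $V\ge E$ almost everywhere. Let $\rho(x)$ be the infimum of $\int\sqrt{(V-E)_+}$ over paths from $x$ to $\Gamma\setminus\Omega$. Let
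$$
R(x)=\sup\Big\{f(x)^2:\ f\in H^1(\Gamma),\ f=0\text{ off }\Omega,\ \int f'^2\le1\Big\}
$$
be the effective resistance from $x$ to $\Gamma\setminus\Omega$. By Cauchy–Schwarz, $R(x)\le\operatorname{dist}(x,\Gamma\setminus\Omega)$.

**Theorem 3.** *Let $H\psi=E\psi$. Put $M=\sup_{\partial\Omega}|\psi|$ and $F=\int_\Omega(\psi'^2+(V-E)\psi^2)$. Then*
$$
|\psi(x)|\le\big(M+\sqrt{F\,R(x)}\big)e^{-\rho(x)}\qquad(x\in\Omega). \tag{5}
$$
*If $\|\psi\|_2=1$, then*
$$
|\psi(x)|\le\Upsilon(x):=\big(\sqrt B+\sqrt{E\,R(x)}\big)e^{-\rho(x)}\qquad(x\in\Gamma). \tag{6}
$$
*For all $E,d>0$ there is an example with a normalized $\psi$ and a point $x$ at which $R(x)=d$, (5) is an equality, and $|\psi(x)|>\Upsilon(x)/4$.*

## 2. Proof of Theorem 1

A function on $(0,\infty)$ is *completely monotone* (CM) if $(-1)^nf^{(n)}\ge0$ for all $n\geq 0$. By Bernstein's theorem, these are exactly the Laplace transforms of positive measures on $[0,\infty)$. The class is closed under sums, products and finite pointwise limits [SSV, Chapter 1]. We show that the Laplace transform of $\theta_L-A$ is CM.

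In §§2.1–2.3 the graph is compact. Since $1\ge\int_{\mathbf e}\phi_n^2\ge \frac12a_n^2(L-\lambda_n^{-1/2})$ for $n\ge1$, the amplitudes are bounded. Together with Weyl's law $\lambda_n\asymp n^2$, this justifies the operations on series below.

### 2.1. The Laplace transform of $A$

Identify $\mathbf e$ with $[0,L]$, and call its endpoints $v_1,v_2$. They coincide if $\mathbf e$ is a loop. For $z=\kappa^2$ with $\kappa>0$, put
$$
\gamma=\kappa\coth\kappa L,\qquad \beta=\frac{\kappa}{\sinh\kappa L},\qquad g=\gamma-\beta=\kappa\tanh\frac{\kappa L}2 .
$$
Note that $\gamma^2=\beta^2+z$. Let $G_z(x,y)$ be the kernel of $(H_0+z)^{-1}$, let $G_{ij}=G_z(v_i,v_j)$, and set
$$
r(z)=G_{11}+G_{22}-2G_{12}=\sum_{n\ge1}\frac{(\phi_n(v_1)-\phi_n(v_2))^2}{\lambda_n+z}.
$$
The function $r$ is CM and has a finite limit $r(0)$.

Put $u_1(x)=\sinh\kappa(L-x)/\sinh\kappa L$ and $u_2(x)=\sinh\kappa x/\sinh\kappa L$. On $\mathbf e\times\mathbf e$, the difference between $G_z$ and the Dirichlet Green function solves $u''=zu$ in each variable. Hence, for $0\le x\le y\le L$,
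$$
G_z(x,y)=\frac{\sinh\kappa x\,\sinh\kappa(L-y)}{\kappa\sinh\kappa L}+\sum_{i,j}u_i(x)G_{ij}u_j(y).
$$
Let $K(z)$ be the limit of $\partial_x\partial_yG_z(x,y)$ as $x,y\to0$ with $x<y$. Since $u_1'(0)=-\gamma$ and $u_2'(0)=\beta$,
$$
K(z)=-\gamma+\gamma^2G_{11}-2\gamma\beta G_{12}+\beta^2G_{22}
=-\gamma+zG_{11}+\beta^2r-2\beta gG_{12}.
$$
As $z\downarrow0$ we have $\beta,\gamma\to1/L$, $g/z\to L/2$ and $zG_{ij}\to1/|\Gamma|$. Therefore
$$
K(0+)=-h,\qquad h:=\frac1L\Big(1-\frac{r(0)}L\Big).
$$

For $0<w<z$, differentiating the eigenfunction expansion of $G_w-G_z$ gives
$$
\sum_{n\ge1}\frac{\phi_n'(0)^2}{(\lambda_n+w)(\lambda_n+z)}=\frac{K(w)-K(z)}{z-w}.
$$
Let $w\downarrow0$ and add $G_{11}=\sum_n\phi_n(0)^2/(\lambda_n+z)$. Writing $\mathcal L$ for the Laplace transform, we obtain
$$
z\,\mathcal LA(z)=zG_{11}-h-K(z).
$$
The partial fraction expansion of $\coth$ gives $z\,\mathcal L\theta_L(z)=\gamma$. Consequently
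$$
z\,\mathcal L(\theta_L-A)(z)=h+\beta^2r-2\beta gG_{12}. \tag{7}
$$

### 2.2. The rest of the graph

Let $Y$ be the complement in $\Gamma$ of the closed edge $\mathbf e$. Let $D$ be the Laplacian on $Y$ with Dirichlet conditions at $v_1,v_2$ and Kirchhoff conditions elsewhere. It is strictly positive because $\Gamma$ is connected. For $z\ge0$, the resolvent $(D+z)^{-1}$ preserves positivity.

Given data $f$ on the set $\{v_1,v_2\}$, let $f^z$ solve $u''=zu$ on $Y$, with boundary values $f$ and Kirchhoff conditions at the other vertices. Then
$$
f^z=f^0-z(D+z)^{-1}f^0=D(D+z)^{-1}f^0. \tag{8}
$$
The Dirichlet-to-Neumann matrix $\Lambda(z)$ is defined as follows: $(\Lambda f)(v_i)$ is minus the sum of the derivatives of $f^z$ at $v_i$ in the directions entering $Y$. This matrix is symmetric and continuous up to $z=0$. It is $1\times1$ if $\mathbf e$ is a loop, and it is zero if $Y$ is empty.

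Let $\sigma(z)$ be the sum of the entries of $\Lambda(z)$. Integrating the equation for $\mathbf 1^z$ over $Y$, and using $\mathbf 1^0=1$, gives
$$
\frac{\sigma(z)}z=\langle 1,D(D+z)^{-1}1\rangle_{L^2(Y)}.
$$
By the spectral theorem, $\sigma/z$ is CM and tends to $|Y|$ as $z\downarrow0$.

**Lemma 4.** *There is a CM function $c$ such that*
$$
(2g+\sigma)G_{12}=\beta r+c. \tag{9}
$$
*Moreover, $\beta(0)c(0+)=h$.*

*Proof.* If $\mathbf e$ is a loop, the vertex condition for the Green function reads $(2g+\sigma)G_{11}=1$. Here $G_{12}=G_{11}$ and $r=0$, so we take $c=1$.

Suppose $v_1\ne v_2$, and put $b=-\Lambda_{12}$. We first show that $b$ is CM. Take $f(v_1)=0$ and $f(v_2)=1$. Then $f^z\ge0$ by the maximum principle, and (8) gives
$$
(-\partial_z)^nf^z=n!\,(D+z)^{-n}f^z\ge0 .
$$
So $z\mapsto f^z(x)$ is CM for each $x\in Y$. Since $f^z(v_1)=0$, each derivative of $f^z$ at $v_1$ into $Y$ is a pointwise limit of the CM functions $f^z(x)/\operatorname{dist}(x,v_1)$. Their sum $b$ is therefore CM.

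The vertex conditions for the Green function say that
$$
(G_{ij})^{-1}=\Lambda+\begin{pmatrix}\gamma&-\beta\\-\beta&\gamma\end{pmatrix}.
$$
The matrix on the right has off-diagonal entry $-(\beta+b)$, and its entries sum to $2g+\sigma$. If $\Delta$ is its determinant, then
$$
G_{12}=\frac{\beta+b}{\Delta},\qquad r=\frac{2g+\sigma}{\Delta}.
$$
Thus (9) holds with $c=br$, a product of CM functions.

In both cases, as $z\downarrow0$ the left side of (9) tends to $(L+|Y|)/|\Gamma|=1$. Hence $c(0+)=1-r(0)/L=Lh$. ∎

### 2.3. The deficit formula and part (a)

Substituting (9) into (7) gives the key identity
$$
\mathcal L(\theta_L-A)(z)=\frac{h-\beta c}{z}+\beta\,\frac{\sigma}{z}\,G_{12}. \tag{10}
$$
The product formula
$$
\beta(z)=\frac1L\prod_{n\ge1}\Big(1+\frac{zL^2}{\pi^2n^2}\Big)^{-1}
$$
shows that $\beta$ is CM. So there are positive measures $\nu,\omega$ with $\mathcal L\nu=\beta c$ and $\mathcal L\omega=\beta\sigma/z$. Splitting off the first factor of the product shows that each is the convolution of an exponential density with a locally finite positive measure. In particular, each has a locally bounded density.

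By Lemma 4, $\nu$ has total mass $h$. Therefore $(h-\beta c)/z$ is the Laplace transform of $t\mapsto\nu((t,\infty))$. Also, $G_{12}$ is the Laplace transform of the nonnegative, locally integrable function $t\mapsto p_t(v_1,v_2)$. Uniqueness of Laplace transforms gives
$$
\boxed{\ \theta_L(t)-A(t)=\nu((t,\infty))+\int_0^tp_{t-s}(v_1,v_2)\,\omega(ds).\ } \tag{11}
$$
Both sides are continuous, so (11) holds for every $t>0$. The right side is nonnegative, and hence $A\le\theta_L$.

For strictness, first suppose $Y\neq\emptyset$. Then $\sigma/z\ge C/(1+z)$ for some $C>0$, so $e^{tz}\mathcal L\omega(z)\to\infty$ as $z\to\infty$ for every $t>0$. This forces $\omega((0,t))>0$. The function $s\mapsto p_s(v_1,v_2)$ is nonnegative and real analytic, and it tends to $1/|\Gamma|$ as $s\to\infty$. It is therefore positive almost everywhere, and the integral in (11) is positive.

If $Y=\emptyset$ and $\mathbf e$ is a loop, then $c=1$. In this case $\nu$ is the convolution of an exponential density with a nonzero measure, so $\nu((t,\infty))>0$. The only remaining case is the interval. This proves (a).

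### 2.4. Part (b)

For compact $\Gamma$, the eigenfunction expansion shows that the left side of (b) is $A(t)$.

In general, exhaust $\Gamma$ by increasing compact connected subgraphs $\Gamma_m\supset\mathbf e$, truncating half-lines where necessary. Consider the closed forms $\int_{\Gamma_m}u'^2$ on
$$
\{u\in L^2(\Gamma):u|_{\Gamma_m}\in H^1(\Gamma_m)\}.
$$
They increase to the form of $H_0$. By the monotone convergence theorem for forms [S], the associated semigroups converge strongly.

Hence the heat kernels $p^{(m)}$ of $\Gamma_m$ converge to $p$ as distributions on $(0,\infty)\times(0,L)^2$. All these kernels solve the hypoelliptic equation $2\partial_tp=(\partial_x^2+\partial_y^2)p$. They therefore converge locally uniformly with all derivatives [H, §4.4]. Since $\partial_x\partial_yp_s^{(m)}|_{y=x}\ge0$, part (a) and Fatou's lemma give the inequality in (b).

For a finite orthonormal family of eigenfunctions, the kernel $p_s(x,y)-\sum_je^{-\lambda_js}\phi_j(x)\phi_j(y)$ is smooth and positive semidefinite on $(0,L)^2$. Both it and its mixed derivative are therefore nonnegative on the diagonal. This gives the last assertion of (b).

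### 2.5. Part (c)

Let $k=\sqrt E$. Selberg's majorant [V] is an entire function $S$ of exponential type at most $L$, with $S\ge\mathbf 1_{[-k,k]}$ on $\mathbb R$ and $\int_{\mathbb R} S=2k+2\pi/L$. By the Fejér–Akhiezer factorization and the Paley–Wiener theorem, there is a complex $f\in L^2(0,L)$ with
$$
S(\xi)=\Big|\int_0^Lf(x)e^{i\xi x}dx\Big|^2\qquad(\xi\in\mathbb R).
$$
Plancherel's theorem gives $\|f\|_2^2=k/\pi+1/L$.

On $\mathbf e$ we have $\phi_n=a_n\cos(\sqrt{\lambda_n}x+\vartheta_n)$. So, for $n\ge1$,
$$
\Big|\int_{\mathbf e}f\phi_n\Big|^2+\Big|\int_{\mathbf e}f\frac{\phi_n'}{\sqrt{\lambda_n}}\Big|^2
=\frac{a_n^2}2\Big(S(\sqrt{\lambda_n})+S(-\sqrt{\lambda_n})\Big).
$$
Also $|\int_{\mathbf e}f\phi_0|^2=a_0^2S(0)$. Both $(\phi_n)_{n\ge0}$ and $(\phi_n'/\sqrt{\lambda_n})_{n\ge1}$ are orthonormal in $L^2(\Gamma)$. Applying Bessel's inequality to each gives $\sum_{\lambda_n\le E}a_n^2\le2\|f\|_2^2$, as claimed. ∎

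## 3. Proof of Theorem 2

Write
$$
u^*(s)=\inf\{\tau\ge0:|\{|u|>\tau\}|\le s\}
$$
for the decreasing rearrangement of $|u|$. Functions in $H^1(\Gamma)$ are bounded and continuous, and $u^*(0)=\|u\|_\infty$.

The next lemma is a version of Talenti's estimate [T]. The counting of preimages on graphs follows [F, BL].

**Lemma 5.** *If $u\in\operatorname{Dom}H$, then $u^*$ is Lipschitz on $[0,\ell)$, and almost everywhere on that interval*
$$
-N^2(u^*)'(s)\le\int_0^s(Hu)^*.
$$

*Proof.* Let $0\le s_1<s_2<\ell$, and suppose that $a:=u^*(s_2)<b:=u^*(s_1)$. Then $|\{|u|>a\}|\le s_2$ and $|\{|u|\ge b\}|\ge s_1$. So the set $W=\{a<|u|<b\}$ has measure at most $s_2-s_1$.

Test $Hu$ against $\operatorname{sgn}(u)\min((|u|-a)_+,b-a)$, which lies in the form domain. Since $V\ge0$, we get
$$
\int_Wu'^2\le(b-a)\int_{\{|u|>a\}}|Hu|\le(b-a)\int_0^{s_2}(Hu)^*. \tag{12}
$$

Let $\tau\in(a,b)$ differ from the countably many values of $|u|$ at vertices. The set $U=\{|u|>\tau\}$ is open and nonempty, and $|U|<\ell\le|\Gamma|$. It therefore has a boundary point. If it has exactly one boundary point $y$, then $\Gamma\setminus\{y\}$ is disconnected and $U$ is one of its two components. This is impossible when $N=2$ is admissible. Thus $|u|$ takes the value $\tau$ at least $N$ times.

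By the area formula, $\int_W|u'|\ge N(b-a)$. Cauchy–Schwarz and (12) now give
$$
N^2\big(u^*(s_1)-u^*(s_2)\big)\le(s_2-s_1)\int_0^{s_2}(Hu)^*.
$$
This inequality is trivial if $a=b$, and it implies both assertions. ∎

Let $X$ be the range of $\mathbf 1_{[0,E]}(H)$, and put $\alpha=k/N$.

### 3.1. The case $|\Gamma|\ge N\pi/(2k)$

Here $\ell=\pi/(2\alpha)$. Put $\chi(s)=\cos\alpha s$ and
$$
I_n=\int_0^\ell\chi^n,\qquad
\Phi_n=\sup\Big\{\int_0^\ell u^*\chi^n:\ u\in X,\ \|u\|_2\le1\Big\}.
$$
By Cauchy–Schwarz, each $\Phi_n$ is finite and $\Phi_1\le I_2^{1/2}$.

Let $n\ge3$, and let $u\in X$ with $\|u\|_2\le1$. Then $Hu/E$ also lies in the unit ball of $X$. The function $-(\chi^n)'$ is nonnegative and vanishes at $0$ and $\ell$, and $\chi^n(\ell)=0$. Two integrations by parts and Lemma 5 give
$$
-\int_0^\ell u^*(\chi^n)''=\int_0^\ell(u^*)'(\chi^n)'
\le\frac1{N^2}\int_0^\ell(Hu)^*\chi^n\le\alpha^2\Phi_n .
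$$
Since $-(\chi^n)''=\alpha^2\big(n^2\chi^n-n(n-1)\chi^{n-2}\big)$, it follows that
$$
n^2\int_0^\ell u^*\chi^n\le n(n-1)\Phi_{n-2}+\Phi_n .
$$
Taking the supremum over $u$ yields
$$
\Phi_n\le\frac n{n+1}\Phi_{n-2}.
$$

Wallis' recursion $I_{n+1}=\frac n{n+1}I_{n-1}$ has the same factor. So, for every odd $n$,
$$
\frac1{I_n}\int_0^\ell u^*\chi^n\le\frac{\Phi_n}{I_{n+1}}\le\frac{\Phi_1}{I_2}\le I_2^{-1/2}=\sqrt B .
$$
As $n\to\infty$, the probability measures $\chi^n\,ds/I_n$ concentrate at $0$. Hence $\|u\|_\infty=u^*(0)\le\sqrt B$.

### 3.2. The case $|\Gamma|<N\pi/(2k)$

Now $\Gamma$ is compact and $\ell=|\Gamma|$. Nicaise's inequality [N, F] states that $\lambda_1\ge\pi^2/|\Gamma|^2$, which exceeds $E$ in this case. Since $V\ge0$, the min–max principle gives $\dim X\le1$. So any nonzero $u\in X$ is an eigenfunction with eigenvalue in $[0,E]$.

Put $Q(s)=\int_0^su^*$. By Lemma 5, $q:=Q''+\alpha^2Q\ge0$. Since $\alpha\ell<\pi/2$, variation of constants gives
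$$
u^*(s)=u^*(0)\cos\alpha s+\int_0^s\cos\big(\alpha(s-\tau)\big)q(\tau)\,d\tau\ge u^*(0)\cos\alpha s .
$$
Squaring and integrating gives $\|u\|_\infty^2\le B\|u\|_2^2$.

In both cases, (3) follows by taking finite sums $u=\sum_j\psi_j(x)\psi_j$, for which $u(x)=\|u\|_2^2=\sum_j\psi_j(x)^2$.

### 3.3. Optimality

Let $\Gamma$ be compact, and let $o$ be a point of degree $N$. Suppose that the open ball of radius $\ell/N$ about $o$ consists of $N$ segments of that length, meeting only at $o$. This holds on an interval of any length, with $N=1$ and $o$ an endpoint. It also holds on a circle of any length, with $N=2$.

Take $0<a<a+\varepsilon<\ell/N$. Define $\zeta\in C^1[0,\infty)$ by

- $\zeta(s)=\cos ks$ on $[0,a]$;
- $\zeta''=k\sin(ka)/\varepsilon$ on $(a,a+\varepsilon)$;
- $\zeta$ is constant on $[a+\varepsilon,\infty)$.

For small $\varepsilon$, the function $\psi(x)=\zeta(\operatorname{dist}(x,o))$ is positive and satisfies the Kirchhoff conditions. It is an eigenfunction with eigenvalue $E$ for the bounded potential $V=E+\psi''/\psi\ge0$.

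Let $a\uparrow\ell/N$, with $\varepsilon$ correspondingly small. Either $\ell=|\Gamma|$ or $\cos ka\to0$. In both cases
$$
\|\psi\|_2^2\to N\int_0^{\ell/N}\cos^2ks\,ds=\frac1B .
$$
Since $\psi(o)=1$, the constant $B$ is optimal.

Now suppose $\pi/k\le L_{\min}$. If $\Gamma$ has a vertex of degree one, take it as $o$, with $N=1$. Otherwise, any component cut off by an interior point of an edge contains a cycle. It then has length at least $L_{\min}$, so $N=2$ is admissible. In that case take $o$ to be the midpoint of an edge. This proves (4). ∎

## 4. Proof of Theorem 3

### 4.1. The bounds

We use Agmon's identity [A], as in [HM0, HM]. The function $\rho$ is locally absolutely continuous, with $\rho'^2\le(V-E)_+$ almost everywhere. Off $\Omega$ we have $\rho=0$, and $\rho'=0$ almost everywhere.

Put $\rho_n=\min(\rho,n)$ and $w=e^{\rho_n}\psi$. Since $\int V\psi^2<\infty$, both $w$ and $e^{2\rho_n}\psi$ lie in the form domain. Testing $(H-E)\psi=0$ against $e^{2\rho_n}\psi$ and against $\psi$ gives
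$$
\int_\Gamma\big(w'^2+(V-E-\rho_n'^2)w^2\big)=0=\int_\Gamma\big(\psi'^2+(V-E)\psi^2\big).
$$
The two integrands agree almost everywhere off $\Omega$. Therefore
$$
\int_\Omega w'^2\le F=-\int_{\Gamma\setminus\Omega}\big(\psi'^2+(V-E)\psi^2\big)\le E\|\psi\|_2^2 .
$$

The function $(|w|-M)_+$ vanishes on $\partial\Omega$, so its product with $\mathbf 1_\Omega$ lies in $H^1(\Gamma)$. By the definition of $R$, we get $|w(x)|\le M+\sqrt{F\,R(x)}$ for $x\in\Omega$. Letting $n\to\infty$ proves (5).

If $\|\psi\|_2=1$, then $F\le E$, and Theorem 2 gives $\|\psi\|_\infty\le\sqrt B$. This proves (6).

### 4.2. An extremal example

Given $k,d>0$ and an integer $j\ge0$, put
$$
x_0=\sqrt{d/k},\qquad x_1=x_0+d,\qquad \delta=\frac{\pi/4+j\pi}{k}.
$$
Let $\Gamma=[x_0-\delta,x_1]$ and $\Omega=(x_0,x_1]$. Take $V=E+x_1^2/x^4$ on $\Omega$ and $V=0$ elsewhere. Define
$$
\psi(x)=\begin{cases}\dfrac{\cos k(x-x_0+\delta)}{\cos k\delta},&x\le x_0,\\[2mm]
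\dfrac x{x_0}\exp\Big(\dfrac{x_1}x-\dfrac{x_1}{x_0}\Big),&x\ge x_0.\end{cases}
$$
Both pieces solve $-\psi''+V\psi=E\psi$. They match at $x_0$ with value $1$ and derivative $-k$, and $\psi'$ vanishes at both ends of $\Gamma$. So $\psi$ is an eigenfunction.

Here $M=1$, $F=-\psi(x_0)\psi'(x_0)=k$ and $R(x_1)=d$. On $\Omega$ we have $\rho(x)=x_1/x_0-x_1/x$. Hence
$$
\psi(x_1)e^{\rho(x_1)}=\frac{x_1}{x_0}=1+\sqrt{kd},
$$
which is equality in (5). Equality is preserved when $\psi$ is normalized.

Now take $j=0$ and put $Z=\sqrt{kd}$. The substitution $x=x_0(1+s)$ gives
$$
k\|\psi\|_2^2=\frac\pi4+\frac12+Z\int_0^Z(1+s)^2\exp\Big(-\frac{2(1+Z)s}{1+s}\Big)ds .
$$
In the last term, the range $s\le1$ contributes at most $4Z\int_0^\infty e^{-(1+Z)s}ds\le4$. The range $s\ge1$ contributes at most $(1+Z)^4e^{-(1+Z)}\le(4/e)^4$. Thus $k\|\psi\|_2^2<10$.

Since $|\Gamma|\ge\pi/(4k)$, with $N=1$ we have $B\le k/(\frac\pi8+\frac14)<(\frac54)^2k$. It follows that
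$$
\Upsilon(x_1)\le\tfrac54\sqrt k\,(1+Z)e^{-\rho(x_1)}
\le\tfrac54\sqrt{10}\;\frac{\psi(x_1)}{\|\psi\|_2}<4\,\frac{\psi(x_1)}{\|\psi\|_2}.\qquad\blacksquare
$$

### 4.3. Comparison with the tunnelling bound of [HM]

Suppose that $\partial\Omega$ is a finite set of interior points of edges. Suppose also that they carry disjoint vertex-free collars of length $\delta$ lying outside $\Omega$, with union $\Sigma$. When $\operatorname{dist}(x,\partial\Omega)\ge\delta$, [HM, Theorem 3.1] states the bound
$$
|\psi(x)|\le\delta^{-1}\sqrt{\operatorname{dist}(x,\partial\Omega)}\,\|\psi\|_{L^2(\Sigma)}\,e^{-\rho(x)}. \tag{13}
$$
Its derivation omits a term containing $E-V$ on the collars, and that term is needed. In the example above with $j\ge1$ and $d\ge\delta$, the prefactor in (13) at $x_1$ is at most $\sqrt{2d/\delta}$, which is less than $1+\sqrt{kd}$.

Inequality (5) implies the corrected statement, with resistance in place of distance. Let $\eta$ equal $1$ on $\Omega$, decrease linearly to $0$ along each collar, and vanish elsewhere. Testing the equation against $\eta^2\psi$ gives
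$$
F+\int_\Sigma((\eta\psi)')^2=\int_\Sigma(\delta^{-2}+E-V)\psi^2 .
$$
Also $M^2\le\delta\int_\Sigma((\eta\psi)')^2$. By Cauchy–Schwarz,
$$
\big(M+\sqrt{F\,R(x)}\big)^2\le\big(R(x)+\delta\big)\int_\Sigma(\delta^{-2}+E-V)\psi^2 .
$$
So (5) is at least as strong as the corrected collar bound, for every choice of collars.
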